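\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{vol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cof}{cof}
\allowdisplaybreaks

\title{On the isoperimetric inequality for magnitude\\ in odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, in every odd dimension and for every positive volume, balls have strictly smaller magnitude than all other compact subsets of Euclidean space of that volume. The proof uses a symmetrization of functions on $\R^n$ which controls all derivatives up to order $(n+1)/2$ at once. This is built from optimal transport to the sphere and a sharp lower bound for Sobolev norms in terms of the curvatures of parallel convex hypersurfaces.
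\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Leinster's magnitude~\cite{Leinster} assigns to each compact set $K\subset\R^n$ a number $|K|$, which measures how many points $K$ appears to have when nearby points are hard to tell apart. From the start, a central question has been how this notion of size compares with the classical ones. Willerton~\cite{Willerton:Spheres} found the volume and the total scalar curvature in the magnitude of homogeneous manifolds. Leinster and Willerton~\cite{LeinsterWillerton} conjectured that the magnitude of a convex set is $\sum_i \mu_i(K)/(i!\,\omega_i)$, where the $\mu_i$ are the intrinsic volumes and $\omega_i$ is the volume of the unit $i$-ball.

Among convex bodies of given volume the ball minimizes every intrinsic volume, so the conjecture predicts an isoperimetric inequality for magnitude. The conjecture itself is false: Barcel\'o and Carbery~\cite{BarceloCarbery} showed that it fails for the $5$-ball. In this paper we show that in odd dimensions the prediction is nonetheless correct, and that it has nothing to do with convexity. Write $B^n_R$ for the closed ball of radius $R>0$. Our main result, Theorem~\ref{Thm:Main}, is that for $n$ odd and $K\subset \R^n$ an arbitrary compact set,
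\[
  \Vol(K)=\Vol(B^n_R)\quad\Longrightarrow\quad |K|\ge |B^n_R|,
\]
\emph{with equality only if $K$ is a ball}. The magnitude of an odd ball is a known rational function of the radius~\cite{BarceloCarbery,Willerton:Hankel}, so this gives explicitly the best lower bound for magnitude in terms of volume. In $\R^5$, for example, it says that
\[
  |K|\ge \frac{R^6+18R^5+135R^4+525R^3+1080R^2+1080R+360}{5!\,(R+3)}.
\]
It also follows that no other compact subset of $\R^n$ has the magnitude function of a ball.

The closest published results are the following. Leinster~\cite{Leinster} proved that $|K|\ge \Vol(K)/(n!\,\omega_n)$, which is the leading term of our bound for large $R$. For a domain with smooth boundary, scaled by a factor $t$, Gimperlein and Goffeng~\cite{GimperleinGoffeng} obtained an expansion beginning
\[
  n!\,\omega_n|tK|=\Vol(K)\,t^n+\tfrac{n+1}{2}\Vol_{n-1}(\partial K)\,t^{n-1}+O(t^{n-2})
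  \qquad\text{as }t\to\infty,
\]
and with Louca~\cite{GGL} they extended it from odd to even $n$. Combined with the classical isoperimetric inequality, this gives our inequality for a smooth domain once $t$ passes a threshold depending on the domain; it was used in~\cite{GGL} to recognize balls among smooth domains. In the other direction, Meckes~\cite{Meckes:Intrinsic} bounded the magnitude of a convex body from above by its intrinsic volumes.

The source of the difficulty is easy to describe. Meckes~\cite{Meckes:Capacities} showed that magnitude is a kind of capacity: up to a constant it is the least squared Sobolev norm, of order $(n+1)/2$, of a function equal to $1$ on $K$. For the electrostatic capacity, which has order one, the ball is shown to be extremal by rearranging the level sets of the function into balls~\cite{PolyaSzego:Isoperimetric}. But that rearrangement does not even preserve the existence of square integrable second derivatives. We replace it by the following statement, which is valid in all dimensions $n\ge3$ (Theorem~\ref{Thm:Symmetrization}). If $u=1$ on a compact set with the volume of $B^n_R$, then there is a radial function $U$ with $U=1$ on $B^n_R$ and
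\[
  \int_{\R^n}|\nabla^kU|^2\,\dd x\le\int_{\R^n}|\nabla^ku|^2\,\dd x
  \qquad\text{for every integer }0\le k\le \tfrac{n+1}{2}.
\]

Three comments are in order. First, the function $U$ is made by restricting $u$ to half-lines, one for each direction, which share the volume of $K$ equally. Proving isoperimetric inequalities by transport goes back to Gromov~\cite{MilmanSchechtman}, and our half-lines are a version of the needles of Klartag~\cite{Klartag} and of Cavalletti and Manini~\cite{CavallettiManini}. Needles are well suited to first derivatives. For higher derivatives one cannot simply discard the directions transverse to the needles, as these contribute even when the function is radial.

Second, the main new ingredient, Theorem~\ref{Thm:Curvature}, recovers exactly this transverse contribution. It does so in terms of the even symmetrized curvatures of the hypersurfaces orthogonal to the needles, which are the integrands of the intrinsic volumes used in~\cite{Willerton:Spheres}. When the hypersurfaces are concentric spheres it is a comparison between the Laplacian and its radial part. Such comparisons are known, see~\cite{MachiharaOzawaWadade,BezMachiharaOzawa,Nguyen}; the point here is that the hypersurfaces are arbitrary convex ones, possibly with corners. The argument works for integer orders $k\le(n+1)/2$, and the end of this range is just what magnitude requires.

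Third, for even $n$ the order $(n+1)/2$ is not an integer and the norm is not local. We do not prove the inequality for magnitude in that case.

\subsection*{Synopsis}
In Section~\ref{Sec:Energy} we recall how magnitude is obtained by minimizing an energy, and we check that the minimizer for a ball is strictly decreasing outside the ball.

In Section~\ref{Sec:Curvature} we state the curvature inequality and reduce it to two properties of an explicit family of polynomials. The first property is an integral identity, which is proved in Section~\ref{Sec:Identity}. The second is that the polynomials are sums of squares, which is proved in Section~\ref{Sec:Squares}.

In Section~\ref{Sec:Needles} we cut a compact set into needles and use them to symmetrize functions.

In Section~\ref{Sec:Main} we deduce the isoperimetric inequality, settle the case of equality and give two consequences.

\section{Magnitude as a minimal energy}
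\label{Sec:Energy}
This section collects the facts about magnitude that will be needed, and fixes notation.

\subsection{From weightings to potential functions}
A finite set $A\subset\R^n$ has a unique \emph{weighting}, that is, a family of real numbers $w_x$ with $\sum_{x\in A}e^{-|x-y|}w_x=1$ for all $y\in A$. Its magnitude is $\sum_x w_x$.

\begin{defn}
The \emph{magnitude} $|K|$ of a non-empty compact set $K\subset\R^n$ is the supremum of the magnitudes of its finite subsets.
\end{defn}

By~\cite{Meckes:PositiveDefinite} this agrees with the definition by weight measures in~\cite{Willerton:Spheres} whenever a weight measure exists. We will use a third description. Let $H^m$ be the Sobolev space of real functions on $\R^n$ whose derivatives up to order $m$ are square integrable, and put
\[
  \|\nabla^ku\|^2:=\int_{\R^n}\sum_{i_1,\dots,i_k}(\partial_{i_1}\cdots\partial_{i_k}u)^2\,\dd x .
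\]
For $m>n/2$ the functions in $H^m$ are continuous.

\begin{thm}[Meckes~\cite{Meckes:Capacities}; see also~\cite{BarceloCarbery}]
\label{Thm:Meckes}
Let $n$ be odd, let $m=(n+1)/2$, and write $\En(u):=\sum_{k=0}^m\binom mk\|\nabla^ku\|^2$. For every non-empty compact set $K\subset \R^n$,
\[
  |K|=\frac1{n!\,\omega_n}\min\bigl\{\En(u): u\in H^m,\ u=1\text{ on }K\bigr\}.
\]
\end{thm}
The minimizer is unique, and is called the \emph{potential function} of $K$.

\subsection{The potential function of a ball}
Let $\psi_0(r):=e^{-r}$ and $\psi_{i+1}(r):=-\psi_i'(r)/r$. Barcel\'o and Carbery~\cite{BarceloCarbery} showed that the potential function of $B^n_R$ is $g(|x|)$, where $g$ is of class $C^{m-1}$, equals $1$ on $[0,R]$, and is a linear combination of $\psi_0,\dots,\psi_{m-1}$ on $[R,\infty)$; see also~\cite[Section~3]{Willerton:Potential}. The next lemma is needed only for the case of equality.

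\begin{lemma}
\label{Lemma:Decreasing}
We have $g'<0$ on $(R,\infty)$, so $g$ maps $(R,\infty)$ diffeomorphically onto $(0,1)$.
\end{lemma}
\begin{proof}
Recall that $e^{-r}=\int_0^\infty e^{-\tau r^2}\mu(\tau)\,\dd\tau$ with $\mu(\tau)=(4\pi\tau^3)^{-1/2}e^{-1/(4\tau)}$. Passing from $\psi_i$ to $\psi_{i+1}$ multiplies the integrand by $2\tau$. So for $r\ge R$
\[
  -g'(r)/r=\int_0^\infty e^{-\tau r^2}p(\tau)\,\tau\mu(\tau)\,\dd\tau
\]
where $p$ is a non-zero polynomial of degree at most $m-1$. By Laguerre's rule of signs~\cite[Part~V, Chapter~1]{PolyaSzego:Problems}, the number of zeros of a Laplace transform, counted with multiplicity, is at most the number of sign changes of the function transformed. Thus the integral has at most $m-1$ positive zeros. It vanishes to order $m-1$ at $R$, because $g$ is of class $C^{m-1}$, so it has no other zeros. As $g(R)=1$ and $g(r)\to0$ at infinity, the result follows.
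\end{proof}

\section{A curvature inequality for Sobolev norms}
\label{Sec:Curvature}
Here we bound $\|\nabla^ku\|^2$ from below using only the derivatives of $u$ along the gradient lines of a convex function. From now until the end of Section~\ref{Sec:Needles} the dimension $n\ge3$ may be odd or even.

\subsection{Statement of the inequality}
Let $\varphi\colon\R^n\to\R$ be convex. By Alexandrov's theorem~\cite[Theorem~14.25]{Villani}, at almost every point $\varphi$ has a second order Taylor expansion and $\nabla\varphi$ is differentiable relative to its domain. We write $D^2\varphi$ for this pointwise Hessian, and $s_j(D^2\varphi)$ for the $j$th elementary symmetric function of its eigenvalues. When $|\nabla\varphi|=1$ the level sets of $\varphi$ are parallel convex hypersurfaces and $s_j(D^2\varphi)$ is their $j$th symmetrized curvature. We also write
\[
  \partial_\varphi^lu:=\nabla^lu(\nabla\varphi,\dots,\nabla\varphi).
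\]
For an integer $1\le k\le (n+1)/2$ define $c_{k,0},\dots,c_{k,k-1}$ by
\begin{equation}
\label{Eq:Constants}
  c_{k,0}:=1,\qquad c_{k,i+1}:=\frac{(2i+1)(k+i)(k-i-1)}{n-2-2i}\,c_{k,i}.
\end{equation}
The denominators that occur are at least $n+2-2k\ge1$, so these constants are positive.

\begin{thm}[Curvature Inequality]
\label{Thm:Curvature}
Let $1\le k\le(n+1)/2$ and let $\varphi\colon\R^n\to\R$ be convex with $|\nabla\varphi|=1$ almost everywhere. Then for all $u\in H^k$
\[
  \|\nabla^ku\|^2\ \ge\ \sum_{i=0}^{k-1}c_{k,i}\int_{\R^n}s_{2i}(D^2\varphi)\,\bigl(\partial_\varphi^{k-i}u\bigr)^2\,\dd x .
\]
Equality holds if $\varphi(x)=|x|$ and $u$ is radial and constant near the origin.
\end{thm}

The case $n=3$, $k=2$ shows the mechanism. For smooth $\varphi$ and for $u\in C_c^\infty$, integration by parts shows that $\cof(D^2u)(\nabla\varphi,\nabla\varphi)$ and $\cof(D^2\varphi)(\nabla u,\nabla u)$ have the same integral, where $\cof$ is the cofactor matrix. Hence
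\[
  \|\nabla^2u\|^2=\int\Bigl(|D^2u|^2-2\cof(D^2u)(\nabla\varphi,\nabla\varphi)\Bigr)\dd x+2\int\cof(D^2\varphi)(\nabla u,\nabla u)\,\dd x.
\]
If $\varphi$ is convex and $|\nabla\varphi|\le1$ then both integrands are non-negative, which allows us to pass to non-smooth $\varphi$. Where $|\nabla\varphi|=1$ they dominate the two terms in the theorem. We need such a formula for all $n$ and $k$.

\subsection{A family of polynomials}
Give the exterior algebra of $\R^n$ its usual inner product, and let $\iota_A$ be the adjoint of $A\wedge{}$. For $\xi,\eta,y\in\R^n$ put
\[
  z:=\xi\cdot\eta,\qquad S:=\xi\wedge\eta\wedge y,\qquad W:=|S|^2,
\]
and define three quadratic forms in a $j$-vector $\Lambda$ by
\[
  X:=\ip{\xi\wedge\Lambda}{\eta\wedge\Lambda},\qquad
  Y:=|S\wedge\Lambda|^2,\qquad
  Z:=\ip{\iota_S(\xi\wedge\Lambda)}{\iota_S(\eta\wedge\Lambda)}.
\]
Say that a polynomial has \emph{degree} $l$ if it is homogeneous of degree $l$ in $\xi$ and also in $\eta$. Thus $z,W,X,Y,Z$ have degrees $1,2,1,2,3$. The part of degree $l$ of a power series $F$ is written $[F]_l$.

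\begin{defn}
Let $\alpha:=(n-1)/2$ and $P:=\bigl((1-z)^2+W\bigr)^{-\alpha}$, and write $P_W$ for $\partial P/\partial W$. For even $j$ with $0\le j\le n-3$, and for $l\ge 1$, put
\[
  Q_j:=PX+2P_W\Bigl(\frac{Z}{j-1}+\frac{Y}{n-2-j}\Bigr),\qquad
  q_{j,l}:=\frac{[Q_j]_l}{\beta_l},
\]
where $\beta_l:=\binom{n+l-3}{l-1}$. In particular $q_{j,1}=X$, and we take this as the definition of $q_{j,1}$ when $j>n-3$.
\end{defn}

Note that $\beta_l$ is the coefficient of $z^{l-1}$ in $(1-z)^{-2\alpha}$, so $q_{j,l}=z^{l-1}X$ when $y=0$. Note also that $q_{2i,k-i}$ is defined whenever $0\le i<k\le(n+1)/2$, since $k-i\ge2$ forces $2i\le n-3$.

Two operations turn these polynomials into integrands. A symmetric matrix $H$ acts on multivectors by $H(v_1\wedge\dots\wedge v_j)=Hv_1\wedge\dots\wedge Hv_j$. For a quadratic form $q$ on $j$-vectors, let $q\{H\}$ be the trace of the product of this action with the symmetric operator representing $q$. If $e_1,\dots,e_n$ is an orthonormal eigenbasis of $H$ with eigenvalues $\kappa_1,\dots,\kappa_n$, and $e_I$ is the wedge of the $e_\mu$ with $\mu\in I$, then
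\begin{equation}
\label{Eq:Trace}
  q\{H\}=\sum_{\#I=j}q(e_I)\prod_{\mu\in I}\kappa_\mu .
\end{equation}
For a polynomial $q$ in $\xi$ and $\eta$ and a function $u$, let $q[u]$ be obtained by replacing each product $p(\xi)\tilde p(\eta)$ by $(p(\partial)u)(\tilde p(\partial)u)$. For instance $z^k[u]=|\nabla^ku|^2$.

\begin{lemma}
\label{Lemma:Identity}
Let $1\le k\le(n+1)/2$. For every smooth $\varphi$ and every $u\in C_c^\infty(\R^n)$, taking $y=\nabla\varphi(x)$ in the integrand,
\[
  \|\nabla^ku\|^2=\sum_{i=0}^{k-1}c_{k,i}\int_{\R^n}q_{2i,k-i}\{D^2\varphi\}[u]\,\dd x .
\]
\end{lemma}

\begin{lemma}
\label{Lemma:Squares}
Suppose that $q_{j,l}$ is defined and that $\Lambda$ is a wedge of $j$ orthonormal vectors.
\begin{enumerate}
\item[(a)] If $|y|\le1$ then $q_{j,l}(\Lambda)$ is a finite sum of products $p(\xi)p(\eta)$ with $p$ a real homogeneous polynomial of degree $l$.
\item[(b)] If $|y|=1$ and $\iota_y\Lambda=0$ then $q_{j,l}(\Lambda)-(y\cdot\xi)^l(y\cdot\eta)^l$ is such a sum, in which every $p$ has average zero under the group of orthogonal maps fixing $y$.
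\end{enumerate}
\end{lemma}

These are proved in the next two sections. Granting them, the inequality is quickly obtained.

\begin{proof}[Proof of Theorem~\ref{Thm:Curvature}]
First let $u\in C_c^\infty$. The mollifications $\varphi_\epsilon$ of $\varphi$ are smooth and convex with $|\nabla\varphi_\epsilon|\le1$. At each point where $\varphi$ has a second order expansion, $\nabla\varphi_\epsilon\to\nabla\varphi$ and $D^2\varphi_\epsilon\to D^2\varphi$. Apply Lemma~\ref{Lemma:Identity} to $\varphi_\epsilon$. The integrands are non-negative by~\eqref{Eq:Trace} and Lemma~\ref{Lemma:Squares}(a), so Fatou's Lemma gives
\[
  \|\nabla^ku\|^2\ge\sum_ic_{k,i}\int q_{2i,k-i}\{D^2\varphi\}[u]\,\dd x.
\]
Differentiating $|\nabla\varphi|^2=1$ shows that $D^2\varphi$ annihilates $\nabla\varphi$ almost everywhere. We can therefore include $y=\nabla\varphi$ in the eigenbasis, and only the $e_I$ with $\iota_ye_I=0$ contribute to~\eqref{Eq:Trace}. By Lemma~\ref{Lemma:Squares}(b),
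\begin{equation}
\label{Eq:Pointwise}
  q_{j,l}\{D^2\varphi\}[u]\ge s_j(D^2\varphi)(\partial^l_\varphi u)^2.
\end{equation}
This proves the inequality for $u\in C_c^\infty$. For $u\in H^k$, approximate in $H^k$ by a sequence whose derivatives also converge almost everywhere, and use Fatou's Lemma again.

Now let $u\in C_c^\infty$ be radial and constant on a ball about the origin. Apply Lemma~\ref{Lemma:Identity} to a smooth $\varphi$ which equals $|x|$ outside a smaller ball. The tensor $\nabla^lu(x)$ is invariant under the orthogonal maps fixing $x$, so $p(\partial)u(x)=0$ for each $p$ in Lemma~\ref{Lemma:Squares}(b). Thus~\eqref{Eq:Pointwise} is an equality, and so is the inequality of the theorem. This extends to $u\in H^k$ by radial mollification and cut-off, as the curvatures are bounded away from the origin.
\end{proof}

\section{The integral identity}
\label{Sec:Identity}
In this section we prove Lemma~\ref{Lemma:Identity}. The idea is to take Fourier transforms, split each $q_{j,l}$ into two pieces, and integrate by parts so that the sum telescopes. The only analytic input is the classical fact that the minors of a Hessian are divergences (see, for example,~\cite{Reilly}).

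\subsection{Reduction to plane waves}
Only the values of $\varphi$ near the support of $u$ matter, so we may assume that $\varphi$ has compact support. Write $H=D^2\varphi(x)$ and $y=\nabla\varphi(x)$. Then $\sum_ic_{k,i}\,q_{2i,k-i}\{H\}-z^k$ is a polynomial in $\xi$ and $\eta$ whose coefficients have compact support in $x$. For a polynomial $q$ of degree $l$, Fourier inversion gives
\[
  q[u](x)=(2\pi)^{-2n}\iint q(\xi,\eta)\,e^{\ii(\xi-\eta)\cdot x}\,\hat u(\xi)\overline{\hat u(\eta)}\,\dd\xi\,\dd\eta .
\]
So, writing $\delta:=\xi-\eta$, it is enough to show that
\begin{equation}
\label{Eq:PlaneWave}
  \int e^{\ii\delta\cdot x}\Bigl(\sum_{i=0}^{k-1}c_{k,i}\,q_{2i,k-i}\{H\}-z^k\Bigr)\dd x=0
\end{equation}
for each linearly independent pair $\xi,\eta$. Fix such a pair.

Orient the plane spanned by $\xi$ and $\eta$, let $\Pi$ be its unit $2$-vector, and let $\xi^*$ and $\eta^*$ be obtained by turning $\xi$ and $\eta$ through a positive right angle. Let $V$ be the orthogonal complement of the plane, with orthonormal basis $(e_\mu)$, and let $w$ be the component of $y$ in $V$. With $\kappa:=|\xi\wedge\eta|$ we have
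\[
  S=\pm\kappa\,\Pi\wedge w,\qquad W=\kappa^2|w|^2,\qquad(\delta\cdot\xi^*)(\delta\cdot\eta^*)=\kappa^2 .
\]
For a multivector $\Lambda$ let $\Lambda_V$ be its orthogonal projection to the exterior algebra of $V$, and put $\Lambda_\xi:=(\iota_{\xi^*}\Lambda)_V$ and $\Lambda_\eta:=(\iota_{\eta^*}\Lambda)_V$. Then $\xi\wedge\Lambda=\xi\wedge\Lambda_V+\Pi\wedge\Lambda_\xi$, and likewise for $\eta$, so
\begin{equation}
\label{Eq:Split}
  X=z|\Lambda_V|^2+\ip{\Lambda_\xi}{\Lambda_\eta},\quad
  Y=\kappa^2|w\wedge\Lambda_V|^2,\quad
  Z=\kappa^2\ip{\iota_w\Lambda_\xi}{\iota_w\Lambda_\eta}.
\end{equation}

\subsection{Integration by parts}
A \emph{double $j$-form} will mean a bilinear form $N$ on the $j$-vectors of $V$ which depends polynomially on $w$. Taking the exterior derivative in each argument gives the double $(j+1)$-form
\[
  \DD N(L,L'):=\sum_{\mu,\nu}\frac{\partial^2N}{\partial w_\mu\partial w_\nu}(\iota_{e_\mu}L,\iota_{e_\nu}L'),
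\]
and $\DD\DD=0$. A double $j$-form determines quadratic forms on the $j$-vectors and on the $(j+1)$-vectors of $\R^n$, respectively, by
\[
  N^\circ(\Lambda):=N(\Lambda_V,\Lambda_V),\qquad N^+(\Lambda):=N(\Lambda_\xi,\Lambda_\eta).
\]

\begin{lemma}
\label{Lemma:Parts}
Let $N$ be a double $j$-form, which if $j=0$ is assumed to vanish at $w=0$. Then
\[
  \int e^{\ii\delta\cdot x}(\DD N)^+\{H\}\,\dd x=\kappa^2\int e^{\ii\delta\cdot x}N^\circ\{H\}\,\dd x .
\]
\end{lemma}
\begin{proof}
If $A$ is a constant multivector then $HA$ is a sum of wedges of gradients, so it is closed when viewed as a differential form. Hence $\int\nabla f\wedge HA\,\dd x=0$ whenever $fHA$ has compact support. Take $f=e^{\ii\delta\cdot x}F(w)$ with $F$ a polynomial, and pair with a constant multivector $B$. This gives
\begin{equation}
\label{Eq:Parts}
  \int e^{\ii\delta\cdot x}\ip{H(\nabla_wF\wedge A)}{B}\,\dd x=-\ii\int e^{\ii\delta\cdot x}F\,\ip{HA}{\iota_\delta B}\,\dd x,
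\end{equation}
provided that $F(0)=0$ in the case that $A$ is a scalar.

Writing $N_{IJ}=N(e_I,e_J)$, we have $N^\circ\{H\}=\sum N_{IJ}\ip{He_J}{e_I}$ and
\[
  (\DD N)^+\{H\}=\sum_{I,J,\mu,\nu}\partial_\mu\partial_\nu N_{IJ}\,
  \ip{H(\xi^*\wedge e_\mu\wedge e_I)}{\eta^*\wedge e_\nu\wedge e_J}.
\]
Apply~\eqref{Eq:Parts} with $F=\partial_\nu N_{IJ}$ and $A=-\xi^*\wedge e_I$. As $\delta$ is orthogonal to $V$ and $H$ is symmetric, the left hand side of the lemma becomes
\[
  \ii\,(\delta\cdot\eta^*)\sum_{I,J}\int e^{\ii\delta\cdot x}\ip{H(\nabla_wN_{IJ}\wedge e_J)}{\xi^*\wedge e_I}\,\dd x .
\]
A second application of~\eqref{Eq:Parts} turns this into $(\delta\cdot\eta^*)(\delta\cdot\xi^*)\int e^{\ii\delta\cdot x}N^\circ\{H\}\,\dd x$.
\end{proof}

We need to calculate $\DD$ on two kinds of double form. For a polynomial $f$ in $W$, define the double $j$-form
\[
  M_j(f):=jf\,\ip{\cdot}{\cdot}+2\kappa^2f_W\ip{\iota_w\,\cdot}{\iota_w\,\cdot}.
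\]
Since $\partial_\mu\partial_\nu f=2\kappa^2f_W\delta_{\mu\nu}+4\kappa^4f_{WW}w_\mu w_\nu$, the double $j$-form $f\ip\cdot\cdot$ satisfies
\begin{equation}
\label{Eq:D1}
  \DD\bigl(f\ip\cdot\cdot\bigr)=\kappa^2M_{j+1}(2f_W).
\end{equation}
In particular $\DD M_j(f)=0$ for all $f$ and $j$, the case $j=0$ being trivial. Next choose $\tilde f$ with $2\tilde f_W=f$. Then
\[
  \kappa^2f\ip{w\wedge\cdot}{w\wedge\cdot}
  =Wf\ip\cdot\cdot-\kappa^2f\ip{\iota_w\,\cdot}{\iota_w\,\cdot}
  =(Wf+j\tilde f)\ip\cdot\cdot-M_j(\tilde f),
\]
and so
\begin{equation}
\label{Eq:D2}
  \DD\bigl(\kappa^2f\ip{w\wedge\cdot}{w\wedge\cdot}\bigr)=\kappa^2M_{j+1}\bigl((j+2)f+2Wf_W\bigr).
\end{equation}

\subsection{The telescoping sum}
The function $P$ was chosen for the following property.

\begin{lemma}
\label{Lemma:Recurrence}
For $l\ge2$ and $0\le j\le n-3$,
\[
  \Bigl[2zP_W+\frac{2(j+2)P_W+4WP_{WW}}{n-2-j}\Bigr]_{l-2}
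  =-\frac{(l+j)(n+l-3)}{n-2-j}\,[P]_{l-2}.
\]
\end{lemma}
\begin{proof}
Let $\mu+2\nu=l-2$. In terms of rising factorials, the coefficient of $z^\mu W^\nu$ in $P$ is $p_{\mu\nu}=(-1)^\nu(\alpha)_\nu(n-1+2\nu)_\mu/(\mu!\,\nu!)$. It follows that the coefficients of this monomial in $zP_W$, $P_W$ and $WP_{WW}$ are
\[
  -\frac{n+l-3}{2(n+2\nu)}\,p_{\mu\nu}
  \quad\text{times}\quad \mu,\quad n+l-2\quad\text{and}\quad\nu(n+l-2)
\]
respectively. It remains to observe that
\[
  \mu(n-2-j)+(j+2+2\nu)(n+l-2)=(n+2\nu)(l+j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lemma:Identity}]
Let $j=2i$ and $l=k-i$. By~\eqref{Eq:Split},
\begin{equation}
\label{Eq:TwoPieces}
  c_{k,i}\,q_{j,l}=\frac{c_{k,i}}{\beta_l}\,N_i^\circ+\frac{c_{k,i}}{(j-1)\beta_l}\,M_{j-1}\bigl([P]_{l-1}\bigr)^+,
\end{equation}
where the second piece is absent if $i=0$, and $N_i$ is the double $j$-form
\[
  N_i:=z[P]_{l-1}\ip\cdot\cdot+\frac{2\kappa^2[P_W]_{l-2}}{n-2-j}\ip{w\wedge\cdot}{w\wedge\cdot},
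\]
whose second term is absent if $l=1$. The value of $N_0/\beta_k$ at $w=0$ is $z^k$. So if we absorb the term $-z^k$ of~\eqref{Eq:PlaneWave} into the first piece for $i=0$, then Lemma~\ref{Lemma:Parts} applies to all of the first pieces.

If $i=k-1$ then $N_i$ is constant, so the first piece contributes nothing to~\eqref{Eq:PlaneWave}. If $i<k-1$ then~\eqref{Eq:D1},~\eqref{Eq:D2} and Lemma~\ref{Lemma:Recurrence} give
\[
  \DD N_i=-\kappa^2\,\frac{(l+j)(n+l-3)}{n-2-j}\,M_{j+1}\bigl([P]_{l-2}\bigr).
\]
Now $\beta_l/\beta_{l-1}=(n+l-3)/(l-1)$, so by Lemma~\ref{Lemma:Parts} the first piece makes the same contribution to~\eqref{Eq:PlaneWave} as
\[
  -\frac{(l+j)(l-1)\,c_{k,i}}{(n-2-j)\,\beta_{l-1}}\,M_{j+1}\bigl([P]_{l-2}\bigr)^+
  =-\frac{c_{k,i+1}}{(j+1)\beta_{l-1}}\,M_{j+1}\bigl([P]_{l-2}\bigr)^+,
\]
where we have used~\eqref{Eq:Constants}. This cancels the second piece of~\eqref{Eq:TwoPieces} for the index $i+1$. All of the pieces have now been accounted for, and~\eqref{Eq:PlaneWave} follows.
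\end{proof}

\section{The sums of squares}
\label{Sec:Squares}
In this section we prove Lemma~\ref{Lemma:Squares}. The idea is that $P$ is closely related to the generating function of the zonal harmonics on the hyperplane orthogonal to $y$, and that $Q_j$ can be assembled from derivatives of that generating function.

Call a power series \emph{positive} if it is a sum of products $p(\xi)p(\eta)$ with $p$ real and homogeneous, there being finitely many terms of each degree. Sums and products of positive series are positive. A series depending bilinearly on two further arguments $v,v'$ is called positive if it is a similar sum of products $p(\xi,v)p(\eta,v')$, with $p$ linear in its second argument. Substituting for $v$ a linear function of $\xi$, and for $v'$ the same function of $\eta$, then gives a positive series in the first sense.

The form $X$ is the inner product of the components of $\xi$ and $\eta$ orthogonal to the subspace represented by $\Lambda$. So the lemma is clear if $l=1$ or $y=0$. We may thus assume that $j\le n-3$ and $y=\rho\theta$, with $|\theta|=1$ and $0<\rho\le1$. Let $T:=\theta^\perp$, and write
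\[
  \xi=a\theta+\bar\xi,\qquad\eta=b\theta+\bar\eta,\qquad
  t:=\bar\xi\cdot\bar\eta,\qquad\sigma:=\bar\xi\wedge\bar\eta,
\]
with $\bar\xi,\bar\eta\in T$. Put
\[
  \lambda:=\frac{1-ab-(1-\rho)t}{\rho},\qquad
  D:=\lambda^2-2\lambda t+|\bar\xi|^2|\bar\eta|^2=(\lambda-t)^2+|\sigma|^2 .
\]
The geometric series shows that $\lambda^{-1}$ is positive. As $\lambda-t=(1-z)/\rho$ and $W=\rho^2|\sigma|^2$, we have
\begin{equation}
\label{Eq:Lambda}
  (1-z)^2+W=\rho^2D,\qquad \lambda-1+ab=(1-\rho)(\lambda-t).
\end{equation}

\subsection{Two positive kernels}
For vectors $v,v'$ and $2$-vectors $A,A'$ in $T$ define
\begin{align*}
  \cA(v,v')&:=D^{-\alpha}\bigl((\lambda-t)\,v\cdot v'-\ip{\sigma}{v\wedge v'}\bigr),\\
  \cB(A,A')&:=D^{-\alpha}\ip{\iota_{\bar\xi}A}{\iota_{\bar\eta}A'}-2\alpha\lambda D^{-\alpha-1}\ip\sigma A\ip\sigma{A'}.
\end{align*}

\begin{lemma}
\label{Lemma:Kernels}
Both $\cA$ and $\cB$ are positive. More precisely, each of $\cA-\lambda^{2-n}\,v\cdot v'$ and $\cB$ is a sum of terms $\lambda^{-N}p(\bar\xi,\cdot)\,p(\bar\eta,\cdot)$, where $N>0$ and $p$ is a homogeneous harmonic polynomial of positive degree in its first argument.
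\end{lemma}
\begin{proof}
In this proof treat $\lambda$ as an independent variable. Let $\gamma:=\alpha-1=(n-3)/2$, and put $\Gamma:=(D^{-\gamma}-\lambda^{-2\gamma})/(2\gamma)$, interpreted as $-\frac12\log(D/\lambda^2)$ if $n=3$. As $\dim T=2\gamma+2$, the generating function and addition theorem for Gegenbauer polynomials~\cite[Chapter~IV]{SteinWeiss} give
\[
  \Gamma=\sum_{r\ge1}\lambda^{-2\gamma-r}C_r(\bar\xi,\bar\eta).
\]
Here $C_r$ is a positive multiple of $\sum_pp(\bar\xi)p(\bar\eta)$, the sum being over a basis of the homogeneous harmonic polynomials of degree $r$ on $T$ which is orthonormal on the unit sphere.

For a $2$-vector $A$ let $\Omega_A$ be differentiation along the infinitesimal rotation $\bar\xi\mapsto\iota_{\bar\xi}A$, and let $\Omega_A'$ be the same operator acting on $\bar\eta$. These preserve harmonic polynomials and annihilate $|\bar\xi|^2|\bar\eta|^2$, and
\[
  \Omega_At=\ip\sigma A,\qquad\Omega'_{A'}t=-\ip\sigma{A'},\qquad
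  \Omega_A\Omega'_{A'}t=\ip{\iota_{\bar\xi}A}{\iota_{\bar\eta}A'}.
\]
With $|\bar\xi|^2|\bar\eta|^2$ held fixed, $\partial\Gamma/\partial t=\lambda D^{-\alpha}$. Therefore $\lambda\cB(A,A')=\Omega_A\Omega'_{A'}\Gamma$, which proves the claim for $\cB$.

We also have $-\lambda\,\partial\Gamma/\partial\lambda=\lambda(\lambda-t)D^{-\alpha}-\lambda^{-2\gamma}$, so
\[
  \lambda\cA(v,v')=\lambda^{-2\gamma}v\cdot v'+\sum_{r\ge1}\lambda^{-2\gamma-r}\bigl((r+2\gamma)\,v\cdot v'-\Omega_{v\wedge v'}\bigr)C_r .
\]
Consider the space of vector fields $F$ on $T$ whose components are homogeneous harmonic polynomials of degree $r$. The $r$th summand is, up to a positive constant and the power of $\lambda$, the integral kernel of $r+2\gamma-L$ on this space, where $L$ is the self-adjoint operator
\[
  (LF)_\mu:=\sum_\nu(\bar\xi_\mu\partial_\nu-\bar\xi_\nu\partial_\mu)F_\nu,
  \quad\text{that is,}\quad
  LF=\bar\xi\Div F-\nabla(\bar\xi\cdot F)+F .
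\]
So it suffices to show that no eigenvalue of $L$ exceeds $r+2\gamma$. Let $F$ be an eigenvector. The Laplacian of $\bar\xi\cdot F$ is $2\Div F$, whence $\Div LF=(r+2\gamma)\Div F$. So if $\Div F\ne0$ the eigenvalue is $r+2\gamma$. If $\Div F=0$ then $\bar\xi\cdot LF=-r\,\bar\xi\cdot F$, so either the eigenvalue is $-r$, or else $\bar\xi\cdot F=0$ and the eigenvalue is $1$. As $r\ge1$, this completes the proof.
\end{proof}

Three further positive series are obtained from these. For a unit vector $f\in T$ we have $\cA(f,f)=(\lambda-t)D^{-\alpha}$. For $j$-vectors $A,A'$ in $T$ with $j\ge2$, summing over an orthonormal basis $(e_I)$ of the $(j-2)$-vectors gives
\begin{align*}
  \cB_j(A,A')&:=\frac1{j-1}\sum_I\cB(\iota_{e_I}A,\iota_{e_I}A')\\*
  &\phantom:=D^{-\alpha}\ip{\iota_{\bar\xi}A}{\iota_{\bar\eta}A'}-2\alpha\lambda D^{-\alpha-1}\frac{\ip{\iota_\sigma A}{\iota_\sigma A'}}{j-1}.
\end{align*}
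For a subspace $E\subset T$ of dimension at least two, let $\xi_E,\eta_E$ be the components of $\xi,\eta$ in $E$. Summing over an orthonormal basis of the $2$-vectors of $E$ gives
\[
  \cC_E:=\frac1{\dim E-1}\sum_A\cB(A,A)
  =D^{-\alpha}\,\xi_E\cdot\eta_E-2\alpha\lambda D^{-\alpha-1}\frac{|\xi_E\wedge\eta_E|^2}{\dim E-1}.
\]

\subsection{Assembling the pieces}

\begin{proof}[Proof of Lemma~\ref{Lemma:Squares}]
First suppose that $j=0$. Then $X=z$, $Y=W$ and $Z=0$, so by~\eqref{Eq:Lambda}
\begin{equation}
\label{Eq:Assemble0}
\begin{aligned}
  \rho^{2\alpha}\lambda Q_0&=\cC_T+(\lambda z-t)D^{-\alpha}\\
  &=\cC_T+\bigl(ab+(1-\rho)t\bigr)(\lambda-t)D^{-\alpha}.
\end{aligned}
\end{equation}

Now suppose that $j\ge2$. The subspace represented by $\Lambda$ meets $T$ in dimension at least $j-1$. So there are orthonormal vectors $f,e_1,\dots,e_{j-1}$ in $T$ with
\[
  \Lambda=(cf+d\theta)\wedge\Lambda_0,\qquad\Lambda_0:=e_1\wedge\dots\wedge e_{j-1},\qquad c^2+d^2=1.
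\]
Let $E$ be the orthogonal complement of these $j$ vectors in $T$, so that $\dim E-1=n-2-j\ge1$. Let $\xi^\flat,\eta^\flat$ be the components of $\xi,\eta$ in $\R f\oplus E$, and put
\[
  v:=caf-d\xi^\flat,\qquad v':=cbf-d\eta^\flat,\qquad t_E:=\xi_E\cdot\eta_E .
\]
Then $\xi\wedge\Lambda=\theta\wedge v\wedge\Lambda_0+c\,\xi_E\wedge f\wedge\Lambda_0$, and likewise for $\eta$. As $S=\rho\,\sigma\wedge\theta$, we get
\begin{gather*}
  X=v\cdot v'+c^2t_E,\qquad Y=\rho^2c^2|\xi_E\wedge\eta_E|^2,\\
  Z=\rho^2\ip{\iota_\sigma(v\wedge\Lambda_0)}{\iota_\sigma(v'\wedge\Lambda_0)}.
\end{gather*}
We claim that
\begin{equation}
\label{Eq:Assemble}
\begin{aligned}
  \rho^{2\alpha}\lambda Q_j(\Lambda)={}&\cA(v,v')+\cB_j(v\wedge\Lambda_0,v'\wedge\Lambda_0)\\
  &+c^2\cC_E+(1-\rho)\,c^2t_E\,(\lambda-t)D^{-\alpha}.
\end{aligned}
\end{equation}
The terms containing $D^{-\alpha-1}$ agree by the formulas for $Y$ and $Z$. It remains to see that the coefficients of $D^{-\alpha}$ on the right add up to $\lambda X$. For the first two terms these coefficients are
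\begin{gather*}
  (\lambda-t)\,v\cdot v'-(\xi^\flat\cdot v)(\eta^\flat\cdot v')+(\xi^\flat\cdot v')(\eta^\flat\cdot v),\\
  (\xi^\flat\cdot v)(\eta^\flat\cdot v')+(t-\xi^\flat\cdot\eta^\flat)\,v\cdot v' .
\end{gather*}
Since $\xi^\flat\wedge v=ca\,\xi_E\wedge f$ and $\eta^\flat\wedge v'=cb\,\eta_E\wedge f$, their sum is
\[
  \lambda\,v\cdot v'-\ip{\xi^\flat\wedge v}{\eta^\flat\wedge v'}=\lambda\,v\cdot v'-c^2ab\,t_E .
\]
By~\eqref{Eq:Lambda} the last two terms contribute $c^2t_E(\lambda+ab)$. The total is $\lambda X$, which proves the claim.

Every term on the right of~\eqref{Eq:Assemble0} and~\eqref{Eq:Assemble} is positive, and so is $\lambda^{-1}$. Hence $Q_j(\Lambda)$ is positive, which is part~(a).

For part~(b) we have $\rho=1$ and $\lambda=1-ab$, and we can take $c=1$ and $d=0$, so that $v=af$ and $v'=bf$. The two formulas become
\[
  \lambda Q_0=ab\,\cA(f,f)+\cC_T,\qquad
  \lambda Q_j(\Lambda)=ab\,\cA(f,f)+ab\,\cB_j(\Lambda,\Lambda)+\cC_E,
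\]
where in the first $f$ is any unit vector in $T$. By Lemma~\ref{Lemma:Kernels}, $Q_j(\Lambda)$ is the sum of $ab(1-ab)^{1-n}$ and products $p(\xi)p(\eta)$ in which $p$ is a power of $a$ times a homogeneous harmonic polynomial of positive degree in $\bar\xi$. Each such $p$ has average zero under the orthogonal group of $T$. Finally, $[ab(1-ab)^{1-n}]_l=\beta_l(ab)^l$.
\end{proof}

\section{Symmetrization along needles}
\label{Sec:Needles}
In this section we find a convex function adapted to a given compact set, and feed it into the Curvature Inequality. The surface measure on $S^{n-1}$, of total mass $n\omega_n$, is written $\dd\theta$.

\subsection{Cutting a compact set into needles}
Polar coordinates cut the ball $B^n_R$ into radii, each carrying volume $R^n/n$ per unit of solid angle. The next lemma does the same for any compact set, at the cost that the half-lines no longer start from a common point. It is a variant of Brenier's construction~\cite{Brenier}, with the sphere as target.

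\begin{lemma}
\label{Lemma:Needles}
Let $K\subset\R^n$ be compact with $\Vol(K)=\omega_nR^n>0$. There are a convex function $\varphi$ on $\R^n$ with $|\nabla\varphi|=1$ almost everywhere, a Borel set $G\subset S^{n-1}$ of full measure, and Borel maps $b\colon G\to\R^n$ and $\rho_1,\dots,\rho_{n-1}\colon G\to[0,\infty)$ with the following properties. For $\theta\in G$ and $t>0$ put
\[
  x(\theta,t):=b(\theta)+t\theta,\qquad J(\theta,t):=\prod_{\mu=1}^{n-1}\bigl(\rho_\mu(\theta)+t\bigr).
\]
\begin{enumerate}
\item[(a)] The map $x$ is injective, and it takes the measure $J\,\dd t\,\dd\theta$ to Lebesgue measure on its image.
\item[(b)] We have $\nabla\varphi(x(\theta,t))=\theta$. For almost all $(\theta,t)$ the Hessian $D^2\varphi(x(\theta,t))$ annihilates $\theta$ and has eigenvalues $1/(\rho_\mu(\theta)+t)$ on $\theta^\perp$.
\item[(c)] For almost all $\theta$ we have $\int_0^\infty 1_K(x(\theta,t))\,J(\theta,t)\,\dd t=R^n/n$.
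\end{enumerate}
\end{lemma}
\begin{proof}
Choose a coupling of the uniform probability measures on $K$ and $S^{n-1}$ which maximizes the mean of $x\cdot\theta$. By Kantorovich duality~\cite[Theorem~5.10]{Villani} there is a continuous function $\psi$ on $K$ such that, with
\[
  h(\theta):=\max_{x\in K}\bigl(x\cdot\theta-\psi(x)\bigr),
\]
the coupling is concentrated on the pairs with $\psi(x)+h(\theta)=x\cdot\theta$. Define
\[
  \varphi(x):=\max_{\theta\in S^{n-1}}\bigl(x\cdot\theta-h(\theta)\bigr),\qquad
  \ell_\theta:=\{x\in\R^n:\varphi(x)=x\cdot\theta-h(\theta)\}.
\]
The function $\varphi$ is convex. It is differentiable at $x$ precisely when the maximizing $\theta$ is unique, and then $\nabla\varphi(x)=\theta$. As $\varphi\le\psi$ on $K$, each $\ell_\theta$ is non-empty and the coupling is concentrated on pairs with $x\in\ell_\theta$. So $\nabla\varphi$ takes the uniform measure on $K$ to the uniform measure on the sphere.

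The function $h$ is a maximum of functions with uniformly bounded second derivatives, so it is semiconvex. By Alexandrov's theorem there is a Borel set $G$ of full measure at each point of which $h$ has a second order expansion and its spherical gradient $\nabla h$ is differentiable relative to its domain. Write $\nabla^2h$ for the spherical Hessian. If $\theta\in G$ and $x\in\ell_\theta$, then the first and second order conditions for a maximum say that
\[
  x=\nabla h(\theta)+\tau\theta\quad\text{for some $\tau$ with}\quad\nabla^2h(\theta)+\tau I\ge0 .
\]
On the other hand, if $x\in\ell_\theta$ and $t>0$, then $\theta$ is the unique maximizer at $x+t\theta$. Thus $\ell_\theta$ is a closed half-line, given by $\tau\ge\tau_0(\theta)$ for a Borel function $\tau_0$, and $\nabla\varphi=\theta$ on it except perhaps at its end point. Let $b(\theta)$ be the end point, and let the $\rho_\mu(\theta)$ be the eigenvalues of $\nabla^2h(\theta)+\tau_0(\theta)I$. This gives the injectivity in~(a) and the first part of~(b).

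The map $(\theta,\tau)\mapsto\nabla h(\theta)+\tau\theta$ is differentiable, relative to $G\times\R$, at every point of that set. Its derivative sends $\partial/\partial\tau$ to $\theta$, and sends $v\in\theta^\perp$ to $(\nabla^2h+\tau I)v$ plus a multiple of $\theta$. So at $\tau=\tau_0+t$ its Jacobian is $J(\theta,t)$. Such a map is Lipschitz on each of countably many Borel sets covering $G\times \R$, so the area formula applies~\cite[3.1.8 and 3.2.5]{Federer}. This proves~(a). Because $J>0$, it follows that $D^2\varphi$ exists at $x(\theta,t)$ for almost all $(\theta,t)$. Differentiating $\nabla\varphi(\nabla h(\theta)+\tau\theta)=\theta$ at such a point gives the rest of~(b).

The area formula also shows that the end points $b(\theta)$ form a null set. Hence for every Borel set $A\subset G$,
\[
  \int_A\int_0^\infty1_K(x(\theta,t))\,J\,\dd t\,\dd\theta
  =\Vol\{x\in K:\nabla\varphi(x)\in A\}=\frac{\omega_nR^n}{n\omega_n}\int_A\dd\theta,
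\]
which is~(c).
\end{proof}

\subsection{The symmetrization}
Each needle now gives a radial function: we follow the needle to the point where it finally leaves $K$, and use the values of $u$ from there on as a radial profile.

\begin{thm}[Symmetrization Theorem]
\label{Thm:Symmetrization}
Let $m$ be an integer with $1\le m\le(n+1)/2$, let $K\subset\R^n$ be compact with $\Vol(K)=\omega_nR^n>0$, and let $u\in H^m$ equal $1$ almost everywhere on $K$. Then there is a measurable family of radial functions $U_\theta\in H^m$, each equal to $1$ on $B^n_R$, such that
\begin{equation}
\label{Eq:Symmetrization}
  \frac1{n\omega_n}\int_{S^{n-1}}\|\nabla^kU_\theta\|^2\,\dd\theta\le\|\nabla^ku\|^2
  \qquad\text{for }k=0,1,\dots,m.
\end{equation}
In particular, the average $U$ of the $U_\theta$ is radial, equals $1$ on $B^n_R$, and satisfies $\|\nabla^kU\|\le\|\nabla^ku\|$ for $k=0,1,\dots,m$.
\end{thm}
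\begin{proof}
Take the needles of Lemma~\ref{Lemma:Needles} and put $f_\theta(t):=u(x(\theta,t))$. Approximate $u$ by smooth functions so that the errors in $H^m$ are summable. Parts~(a) and~(b) then show that, for almost every $\theta$, the function $f_\theta$ lies in $H^m_{\mathrm{loc}}(0,\infty)$ with
\[
  f_\theta^{(l)}(t)=\partial^l_\varphi u(x(\theta,t))
  \quad\text{and}\quad
  \int_0^\infty\bigl(f^{(l)}_\theta\bigr)^2J\,\dd t<\infty\qquad\text{for }0\le l\le m.
\]
In particular we may take $f_\theta$ to be of class $C^{m-1}$. For almost every $\theta$, the set of $t$ with $x(\theta,t)\in K$ is bounded and has positive measure, and $f_\theta=1$ almost everywhere on it. Let $t_\theta>0$ be its essential supremum. The zeros of $f_\theta-1$ accumulate at $t_\theta$, so by Rolle's Theorem $f_\theta-1$ and its first $m-1$ derivatives vanish there. Therefore
\[
  g_\theta(r):=\begin{cases}1&\text{for }r\le R,\\ f_\theta(t_\theta+r-R)&\text{for }r\ge R\end{cases}
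\]
is locally in $H^m$. Define $U_\theta(x):=g_\theta(|x|)$.

Next we compare the weights on a needle with those in polar coordinates. Fix $\theta$ and let $\bar\rho(t):=J(\theta,t)^{1/(n-1)}$. The geometric mean is superadditive, so $\bar\rho(t+t')\ge\bar\rho(t)+t'$ for $t,t'\ge0$. By part~(c),
\[
  \frac{R^n}n\le\int_0^{t_\theta}\bar\rho(t_\theta-t')^{n-1}\,\dd t'
  \le\int_0^{t_\theta}\bigl(\bar\rho(t_\theta)-t'\bigr)^{n-1}\dd t'
  \le\frac{\bar\rho(t_\theta)^n}n .
\]
Thus $\bar\rho(t_\theta)\ge R$, and so $\bar\rho(t)\ge r$ when $t=t_\theta+r-R$ with $r\ge R$. By part~(b), $J\,s_j(D^2\varphi)$ is the $(n-1-j)$th elementary symmetric function of the numbers $\rho_\mu+t$. The inequality of arithmetic and geometric means gives, for $0\le j\le n-1$,
\begin{equation}
\label{Eq:Weights}
  J\,s_j(D^2\varphi)\ge\binom{n-1}j\bar\rho(t)^{n-1-j}\ge\binom{n-1}jr^{n-1-j}.
\end{equation}
The case $j=0$ shows that $\int_R^\infty(g_\theta^{(l)})^2r^{n-1}\dd r$ is finite for $l\le m$. As $U_\theta$ is constant on $B^n_R$, this implies that $U_\theta\in H^m$.

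Let $1\le k\le m$. Using in turn the Curvature Inequality, then~\eqref{Eq:Weights}, and then the case of equality in the Curvature Inequality, we obtain
\begin{align*}
  \|\nabla^ku\|^2
  &\ge\sum_{i=0}^{k-1}c_{k,i}\int_{S^{n-1}}\int_{t_\theta}^\infty\bigl(f_\theta^{(k-i)}\bigr)^2s_{2i}(D^2\varphi)\,J\,\dd t\,\dd\theta\\
  &\ge\int_{S^{n-1}}\sum_{i=0}^{k-1}c_{k,i}\binom{n-1}{2i}\int_R^\infty\bigl(g_\theta^{(k-i)}\bigr)^2r^{n-1-2i}\,\dd r\,\dd\theta\\
  &=\frac1{n\omega_n}\int_{S^{n-1}}\|\nabla^kU_\theta\|^2\,\dd\theta .
\end{align*}
For $k=0$, note that $\Omega:=\{x(\theta,t):t>t_\theta\}$ meets $K$ in a null set, so
\begin{equation}
\label{Eq:OrderZero}
\begin{aligned}
  \|u\|^2&\ge\Vol(K)+\int_{S^{n-1}}\int_{t_\theta}^\infty f_\theta^2\,J\,\dd t\,\dd\theta\\
  &\ge\omega_nR^n+\int_{S^{n-1}}\int_R^\infty g_\theta^2\,r^{n-1}\,\dd r\,\dd\theta
  =\frac1{n\omega_n}\int_{S^{n-1}}\|U_\theta\|^2\,\dd\theta.
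\end{aligned}
\end{equation}
This proves~\eqref{Eq:Symmetrization}, and the statement about $U$ follows by convexity.
\end{proof}

\section{The isoperimetric inequality}
\label{Sec:Main}
We can now prove the main result. The inequality is immediate from what has been done, and most of the proof concerns the case of equality.

\begin{thm}[Isoperimetric Inequality for Magnitude]
\label{Thm:Main}
Let $n$ be odd and let $K\subset\R^n$ be compact with $\Vol(K)=\Vol(B^n_R)$, where $R>0$. Then
\[
  |K|\ge|B^n_R|,
\]
with equality if and only if $K$ is a closed ball.
\end{thm}
\begin{proof}
Let $m=(n+1)/2$ and let $u$ be the potential function of $K$.

If $n=1$ then $\En(u)=\int(u^2+u'^2)\,\dd x$. The set $K$ contributes at least $2R$ to this. Since $u^2+u'^2\ge|(u^2)'|$, each unbounded component of its complement contributes at least $1$, and any bounded component contributes a positive amount. As $|B^1_R|=R+1$, this settles the case $n=1$.

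Suppose then that $n\ge3$. By the Symmetrization Theorem and Theorem~\ref{Thm:Meckes},
\[
  n!\,\omega_n|K|=\En(u)\ge\frac1{n\omega_n}\int_{S^{n-1}}\En(U_\theta)\,\dd\theta\ge n!\,\omega_n|B^n_R| .
\]

Now assume that $|K|=|B^n_R|$, and keep the notation of the previous proof. Potential functions are unique, so for almost all $\theta$ the profile $g_\theta$ is the function $g$ of Lemma~\ref{Lemma:Decreasing}. Moreover~\eqref{Eq:Symmetrization} is an equality for each $k$. For $k=0$ both inequalities in~\eqref{Eq:OrderZero} are equalities. The first shows that $u=0$ almost everywhere outside $K\cup\Omega$. As $g>0$, the second shows that $\prod_\mu(\rho_\mu+t_\theta+r-R)=r^{n-1}$ for all $r>R$, so $\rho_\mu+t_\theta=R$ for all $\mu$ and almost all $\theta$. Equality for $k=1$ forces $\|\nabla u\|^2=\int(\partial_\varphi u)^2\,\dd x$, so $\nabla u$ is parallel to $\nabla\varphi$ almost everywhere.

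The set $O:=\{0<u<1\}$ is open, and by the above it coincides with $\Omega$ up to a null set. In particular it is not empty. On $O$ define $r:=g^{-1}\circ u$, a continuous function with values in $(R,\infty)$ which is locally in $H^1$. At almost every point $x(\theta,t)$ of $O$ we have $r=R+t-t_\theta$ and $\nabla u=g'(r)\theta$, and therefore
\[
  \nabla r=\nabla\varphi=\theta,\qquad D^2\varphi=\frac{I-\theta\otimes\theta}{r}.
\]
So $r$ is locally Lipschitz. Since $u\in H^2$, it follows that $\nabla r=\nabla u/g'(r)$ is locally in $H^1$. Its weak derivative must then agree almost everywhere with the pointwise derivative $D^2\varphi$. Hence the weak Hessian of $r^2/2$ is the identity matrix.

Let $O_1$ be a component of $O$. On it $r^2=|x-x_0|^2+C$ for some point $x_0$ and constant $C$, and $|\nabla r|=1$ gives $C=0$. Thus $O_1$ is contained in the connected set $\{|x-x_0|>R\}$, and $u(x)=g(|x-x_0|)$ on $O_1$. By continuity of $u$ the open set $O_1$ is also closed in $\{|x-x_0|>R\}$, so it is the whole of that set. As $K$ is disjoint from $O$, it lies in the closed ball of radius $R$ about $x_0$. Being closed and of the same volume, it is that ball.
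\end{proof}

The first consequence removes the smoothness assumption from the characterization of balls in~\cite{GGL}, in odd dimensions.

\begin{cor}
Let $n$ be odd and $R>0$. If $K\subset\R^n$ is compact and $|tK|=|tB^n_R|$ for all $t>0$, then $K$ is a closed ball of radius $R$.
\end{cor}
\begin{proof}
For every non-empty compact set, $t^{-n}|tK|\to\Vol(K)/(n!\,\omega_n)$ as $t\to\infty$ by~\cite[Theorem~1]{BarceloCarbery}. So $K$ has the volume of $B^n_R$ as well as its magnitude.
\end{proof}

The second consequence comes from the opposite end of the scale. The \emph{maximal energy} $M(K)$ is the supremum of $\iint|x-y|\,\dd\nu(x)\,\dd\nu(y)$ over all finite \emph{signed} Borel measures $\nu$ on $K$ of total mass one.

\begin{cor}
Let $n$ be odd and $R>0$. If $K\subset\R^n$ is compact with $\Vol(K)=\Vol(B^n_R)$, then $M(K)\ge M(B^n_R)$.
\end{cor}
\begin{proof}
Pendyala~\cite[Theorem~3.1]{Pendyala}, confirming a conjecture of Roff and Willerton~\cite{RoffWillerton}, showed that $(|tK|-1)/t\to M(K)$ as $t\to0$ for every compact space of negative type, and in particular for compact subsets of $\R^n$. Apply Theorem~\ref{Thm:Main} to $tK$ and let $t\to0$.
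\end{proof}

\end{document}
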